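\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ran}{\mathbb{R}_{\mathrm{an}}}
\newcommand{\Rae}{\mathbb{R}_{\mathrm{an},\exp}}
\newcommand{\Mi}{M^{>\mathbb{R}}}
\newcommand{\Lt}{\tilde{\mathbb{L}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\inv}{^{\mathrm{inv}}}
\newcommand{\pe}{\preccurlyeq}
\DeclareMathOperator{\dcl}{dcl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{convention*}{Convention}
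\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Growth of solutions of functional equations\\ in Hardy fields and hyperseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the growth of non-oscillating solutions of functional equations involving derivation, composition and inversion. We prove an Ax--Schanuel inequality for the iterators of the exponential together with any sufficiently fast regular function. We deduce that, in a Hardy field closed under composition and inversion, every non-trivial solution of an equation with exp-log-analytic coefficients is bounded by a primitive recursive function, and that this is optimal. The inequality also holds for finitely nested hyperseries.
\end{abstract}

\section*{Introduction}

A germ at $+\infty$ which lies in a Hardy field and satisfies an algebraic differential equation over $\R(x)$ is bounded by an iterate $\exp_k$ of the exponential \cite{Ros83b}. This fails once the unknown may be composed with other functions: a solution of $y(x+1)=e^{y(x)}$ outgrows every $\exp_k$, and the construction can be repeated.

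Let $\G$ be the group, under composition, of germs that tend to $+\infty$, are eventually $C^k$ for each $k$, and have positive derivative. A \emph{tower} is a finite or infinite sequence $L_0,L_1,\dots$ in $\G$ with
\begin{equation}\label{eq-abel}
 L_0=\log,\qquad L_{n+1}\circ L_n=L_{n+1}-1 .
\end{equation}
The inverses $E_n=L_n\inv$ are the \emph{iterators} of the exponential. They satisfy $E_{n+1}(x+1)=E_n(E_{n+1}(x))$, so they form a smooth version of the Ackermann hierarchy. Each $E_n$ is bounded by a primitive recursive function, and each primitive recursive function is eventually below some $E_n$.

Fields of hyperseries were designed so that functional equations can be solved in them. They contain formal iterators indexed by all ordinals. It is natural to ask which of these an equation can force upon its solutions. The answer cannot be read off the coefficients. For instance, $E_2$ satisfies
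\[ y\bigl(1+y\inv(y(x)+1)\bigr)=\exp\bigl(y(x+1)\bigr), \]
in which $E_1$ does not occur. One could imagine that a more elaborate use of $y$ inside its own argument diagonalises over all the $E_n$. We show that this never happens: one equation climbs only finitely many steps of the hierarchy, and we bound their number explicitly.

We describe equations by terms. It is convenient to write the unknown as $y=A\inv$. Fix a tower $L_0,\dots,L_q$. \emph{Terms} are built from the variable $x$ by applying functions $\R^m\to\R$ definable in $\Rae$, and the symbols $f^{(k)}$ and $f\inv$, where $f\in\{L_1,\dots,L_q,A\}$ and $k\in\N$. The \emph{node} of a subterm $f^{(k)}(\Theta)$ is $\Theta$, and the node of a subterm $f\inv(\Theta)$ is that subterm itself. A term has \emph{type $(p,q)$}, where $p\geqslant1$, if it has at most $p$ distinct nodes. All the derivatives $y^{(k)}(\Theta)$ can be expressed with the single additional node $A\inv(\Theta)$. Thus a differential equation has $p=1$, and in general $p$ counts the places where the unknown and the iterators are evaluated. By the chain rule, terms cover all expressions built from $y$, $y\inv$ and the iterators by field operations, $\exp$, $\log$, derivation and composition.

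A term $\Phi$ is \emph{defined at} $A\in\G$ if the arguments of all the symbols $f^{(k)}$, $f\inv$ in $\Phi$ tend to $+\infty$. It then has a value $\Phi_A$, which is a germ, and $y=A\inv$ is a \emph{solution} if $\Phi_A=0$. We must set aside identities such as $y(y\inv(x))=x$. Let $r\geqslant 1$ bound the orders of derivation in $\Phi$. We call the solution \emph{trivial} if, for each large real $t$, we have $\Phi_{\tilde A}(t)=0$ for all functions $\tilde A$ close enough to $A$ in the topology of $C^r$ convergence on compact sets. For example, a non-zero polynomial equation in the $y^{(k)}\circ g_i$, where the $g_i\in\G$ are distinct definable germs, has no trivial solution.

\begin{maintheorem}\label{main-growth}
Let $H\supseteq\R(x)$ be a Hardy field which is closed under composition and contains a tower $L_0,\dots,L_q$. Let $y\in\G$, with $y\inv\in H$, be a non-trivial solution of an equation of type $(p,q)$. Then
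\[ y\leqslant E_{p+q-1}\circ\exp_k\qquad\text{for some }k\in\N . \]
In particular, $y$ is bounded by a primitive recursive function.
\end{maintheorem}

Here $E_{p+q-1}$ may be taken from any tower (Lemma~\ref{lem-towers}). Its index depends neither on the orders of derivation nor on the definable functions in the equation. The case $q=0$ applies to all germs in $\G$ that are definable in an o-minimal expansion of the real exponential field. The index is optimal for $p\leqslant2$, and every $E_n$ occurs as a solution with $q=0$ (Remark~\ref{rem-sharp}). So the finite iterators give exactly the range of growth of such solutions.

Theorem~\ref{main-growth} comes from a transcendence statement. Say that $\phi\in\G$ is \emph{moderate} if
\begin{equation}\label{eq-mod-germ}
 x\phi'=O(\phi)\quad\text{and}\quad x^{k-1}\phi^{(k)}=O(\phi')\quad\text{for all }k\geqslant1,
\end{equation}
and that $\phi$ is \emph{slow} if each $\phi\circ\exp_k$ is moderate. In a Hardy field, and likewise in the field $\Lt$ of finitely nested hyperseries, this just says that $\phi$ is positive infinite and below all iterated logarithms. Fix $r\in\N$. For a function $f$ and a set $V$ of arguments, write
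\[ J(f,V)=\{v,f(v),f'(v),\dots,f^{(r)}(v):v\in V\}. \]
Let $\dim$ denote the dimension associated with definable closure in elementary extensions of $\Rae$.

\begin{maintheorem}[Ax--Schanuel inequality]\label{main-AS}
Let $M$ be either an ultrapower of $\Rae$, with any infinite tower of germs, or $\Lt$, with its hyperlogarithms $L_n=\ell_{\omega^n}$. Let $A=\phi\circ L_{p+q-1}$, where $\phi$ is slow. Let $V,V_1,\dots,V_q$ be subsets, not all empty, of a set of $p$ positive infinite elements of $M$. Assume that $L_j(v)-L_j(w)\notin\Z$ for distinct $v,w\in V_j$. Then
\[ \dim\Bigl(J(A,V)\cup\bigcup_{j=1}^qJ(L_j,V_j)\Bigr)>(r+1)\Bigl(|V|+\sum_{j=1}^q|V_j|\Bigr). \]
\end{maintheorem}

Informally, the Abel equations (\ref{eq-abel}) are the only relations between these functions at infinite arguments. In particular, a hyperseries larger than all the $E_n$ satisfies no functional equation (Corollary~\ref{cor-hyper}). The inequality also shows that, beyond the bound of Theorem~\ref{main-growth}, terms neither oscillate nor distinguish one germ from another.

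\begin{maintheorem}\label{main-sign}
Let $(L_n)_{n\in\N}$ be a tower.
\begin{enumerate}[a\textup{)}]
\item Let $\Phi$ have type $(p,q)$, and let $\mathcal A$ be the set of $A\in\G$ such that $A\circ E_{p+q-1}$ is slow. If $\Phi$ is defined at one $A\in\mathcal A$, then it is defined at all of them. The germ $\Phi_A$ then has an eventually constant sign, which does not depend on $A\in\mathcal A$.
\item All the germs $L_n$ and $E_n$, together with the germs definable in $\Rae$, lie in one Hardy field closed under composition.
\end{enumerate}
\end{maintheorem}

Let us place these results among the earlier ones, in order of appearance.
\begin{itemize}
\item The problem of bounding solutions of differential equations goes back to Borel \cite{Bor}. Vijayaraghavan \cite{Vij} showed that there is no bound if oscillation is allowed. The bound in Hardy fields follows from Rosenlicht's theory of rank \cite{Ros83b}.
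\item Boshernitzan \cite{Bos} proved that a solution of $y(x+1)=e^{y(x)}$ lies in a Hardy field. His iterated logarithmic derivatives underlie our Lemma~\ref{lem-logs}.
\item \'Ecalle \cite{Ec92,Ec} proposed the finite iterators as the basis of a natural scale of non-oscillating growth. He used them to solve composition equations in which the unknown has positive exponents (see \cite[Section~4]{ADH}). Theorem~\ref{main-growth} shows that general equations do not lead beyond this scale.
\item Formal iterators were constructed in \cite{Sch,DHK,BHK}, the last two allowing all ordinal indices. Their use for general functional equations is the programme of \cite[Section~4]{ADH}. Bagayoko and Mantova \cite{BM} determined the range of Taylor's formula for transseries. The same formula holds in $\Lt$ (see \cite{Bag}), and we rely on it in Section~\ref{sub-hyper}.
\item Padgett \cite{Pad} built a Hardy field which is closed under composition and contains an analytic $E_1$ and its inverse. Theorem~\ref{main-sign}(b) gives such a field for all iterators at once.
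\item Chernikov, Kaplan and Padgett \cite{CKP} proved that $\Ran$ remains o-minimal when an analytic $L_1$ is added. Working in an ultrapower, they recover iterated logarithms from the derivatives of $L_1$ and apply Hermite interpolation at logarithmically separated points. Our Section~\ref{sec-jets} uses the same mechanism, for arbitrary slow functions and in the form of a dimension bound.
\end{itemize}
We know of no earlier growth bound for general functional equations. Our results concern a single unknown and its order of growth. They do not produce solutions, so they leave open the intermediate value conjecture of \cite[Section~4]{ADH}. We also do not know whether the index $p+q-1$ is optimal for $p\geqslant3$.

The proof has three steps. In Section~\ref{sec-jets} we prove the inequality for slow functions evaluated on clusters of points which no iterated logarithms bring together. In Section~\ref{sec-AS} we reduce arbitrary configurations to that case by moving the points along the orbits of $L_0,L_1,\dots$. This requires auxiliary values of the $L_j$, but each of them is paid for by one dimension, and a pigeonhole argument stops the process at index $p+q-1$. For this, $A$ must factor through the tower. A Hardy field need not contain the required iterators, so in Section~\ref{sec-adapted} we construct a suitable tower from $A$ itself. Section~\ref{sec-eq} deduces the main theorems.

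\begin{convention*}\leavevmode
\begin{description}
\item[Functions] We write $f^{[n]}$ for the $n$-th iterate of $f$, and $\ell_n=\log^{[n]}$, $\exp_n=\exp^{[n]}$. We set $\theta f=xf'$ and $f^\dagger=f'/f$. Inequalities between germs are meant eventually.
\item[Valuation] In an ordered field, $a\pe b$ means that $|a|\leqslant n|b|$ for some $n\in\N$. The relations $\prec$, $\asymp$, $\sim$ and all value groups refer to this natural valuation, and $O(b)$ denotes an element $\pe b$.
\item[Model theory] Unless specified, definability refers to $\Rae$, with real parameters; see \cite{vdD} for o-minimality. We allow structures to be proper classes. Each model-theoretic argument involves finitely many elements, so it can be run in a set-sized elementary substructure.
\end{description}
\end{convention*}

\section{Calculus at infinite arguments}

\subsection{A criterion for independence}

Until the end of Section~\ref{sec-AS}, we fix an elementary extension $M$ of $\Rae$, and write $\Mi$ for its class of positive infinite elements. A tuple is \emph{independent} if its dimension equals its length. Equivalently, it lies in the interior of each definable set containing it. The same notions apply to the reduct $\Ran$. We use two results of van den Dries, Macintyre and Marker \cite[Sections~3 and~4]{DMM}.
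\begin{enumerate}[(A)]
\item The value group of the $\Ran$-definable closure of a finite tuple is a $\Q$-vector space, whose dimension is at most the $\Ran$-dimension of the tuple.
\item Let $F$ and $F'$ be subfields of elementary extensions of $\Rae$, closed under $\Ran$-definable functions and under $\log$. An isomorphism $F\to F'$ which commutes with these functions is elementary for the language of $\Rae$.
\end{enumerate}

For $v,w\in\Mi$, write $v\equiv_0w$ if $\ell_a(v)-\ell_b(w)\prec1$ for some $a,b\in\N$, and write $v\equiv_{-1}w$ if one can take $a=b$. These are equivalence relations. We say that $v$ and $w$ are \emph{separated} if $v\not\equiv_0w$. In that case $\ell_a(v)\not\asymp\ell_b(w)$ for all $a,b$, as one sees by taking two more logarithms.

\begin{lemma}\label{lem-indep}
Let $\tau_1,\dots,\tau_s\in\Mi$ be pairwise separated, let $m_1,\dots,m_s\in\N$, and let $z$ be a tuple of length $m_1+\dots+m_s$. For $n\in\N$, let $X_n$ be the tuple made of $z$ and all $\ell_a(\tau_i)$ with $a\leqslant n$. Assume that, for all $n$, $i$ and $a\leqslant n+m_i$, the field $\Q(X_n)$ has an element $\asymp\ell_a(\tau_i)$. Then $(\tau_1,\dots,\tau_s,z)$ is independent.
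\end{lemma}

\begin{proof}
The logarithms of the elements $\ell_a(\tau_i)$ are infinite and have distinct valuations. So the valuations of the $\ell_a(\tau_i)$ are $\Q$-linearly independent. Let $F_n$ be the $\Ran$-definable closure of $X_n$. The length of $X_n$ is $\sum_i(n+m_i+1)$. By (A), the tuple $X_n$ is $\Ran$-independent, and the value group of $F_n$ is spanned by the valuations of the $\ell_a(\tau_i)$ with $a\leqslant n+m_i$.

Each positive element of $F=\bigcup_nF_n$ is therefore of the form
\[ c\,(1+\varepsilon)\prod\ell_a(\tau_i)^{r_{a,i}}, \]
with $c\in\R^{>0}$, an infinitesimal $\varepsilon\in F$, and finitely many non-zero $r_{a,i}\in\Q$. Its logarithm
\begin{equation}\label{eq-log}
 \log c+\log(1+\varepsilon)+\sum r_{a,i}\,\ell_{a+1}(\tau_i)
\end{equation}
lies in $F$.

In an elementary extension of $M$, choose an independent tuple $(\tau',z')$ whose distance to $(\tau,z)$ is below every positive element of $M$. Define $X_n'$ and $F'$ from it in the same way. By continuity, $X_n'$ lies in every open definable set containing $X_n$. As $X_n$ is $\Ran$-independent, the two tuples have the same $\Ran$-type. We obtain an isomorphism $F\to F'$ for the language of $\Ran$, which commutes with $\log$ by (\ref{eq-log}). By (B), the tuple $(\tau,z)$ has the same type as $(\tau',z')$, so it is independent.
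\end{proof}

\subsection{Moderate and slow functions}

The following framework covers both germs and hyperseries. Let $\D$ be an $\R$-algebra of functions $\Mi\to M$ with an $\R$-linear derivation. Assume that $\D$ contains the identity $x$ and $\log$, with their usual derivatives, and that it contains $1/f$ whenever $f\in\D$ has no zero. Assume also that if $f,g\in\D$ and $g$ ranges in $\Mi$, then $f\circ g\in\D$ and $(f\circ g)'=(f'\circ g)g'$.

\begin{definition}\label{def-calc}
A function $f\in\D$ is \textbf{moderate} if it is injective, ranges in $\Mi$, has positive derivative, and satisfies
\[ \log f(t)\pe\log t,\quad \log f'(t)\pe\log t,\quad tf'(t)\pe f(t),\quad t^{k-1}f^{(k)}(t)\pe f'(t) \]
for all $t\in\Mi$ and $k\geqslant1$. It is \textbf{slow} if for each $n\in\N$ there is a moderate $f_n$ with $f=f_n\circ\ell_n$. We call $\D$ a \textbf{calculus} if every moderate $f$ satisfies
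\begin{equation}\label{eq-taylor}
 f^{(k)}(t+\delta)-\sum_{i<n}\frac{f^{(k+i)}(t)}{i!}\,\delta^i\pe f'(t)\,\delta^n
\end{equation}
for all $t\in\Mi$, $\delta\prec1$, $k\geqslant0$ and $n\geqslant1$.
\end{definition}

The functions $f_n$ are unique, and they are slow as well. We keep this notation for them.

\begin{example}\label{ex-ultra}
Let $M$ be an ultrapower of $\Rae$ with infinite elements. Let $\D$ consist of the functions which, for each $k$, are induced by a family of $C^k$ functions on a common real half-line. The closure properties hold because an internal set containing $\Mi$ contains a half-line with real endpoint. If $f$ is moderate, then $f''/f'$ has finite values, so $f'(t+\delta)\sim f'(t)$ for $\delta\prec1$ by the mean value theorem. Lagrange's form of the remainder now gives (\ref{eq-taylor}), so $\D$ is a calculus.

A germ satisfying (\ref{eq-mod-germ}) induces a moderate function, the bounds on $\log\phi$ and $\log\phi'$ following by integration. Hence slow germs induce slow functions. Moderate and slow functions are also preserved under convex combinations with coefficients in $M$.
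\end{example}

From now until the end of Section~\ref{sec-AS}, we fix a calculus $\D$. For moderate $f$, the functions $c_k=x^{k-1}f^{(k)}/f'$ have finite values and satisfy
\begin{equation}\label{eq-ck}
 \theta c_k=(k-1)c_k+c_{k+1}-c_kc_2 .
\end{equation}

\begin{lemma}\label{lem-basic}\leavevmode
\begin{enumerate}[a\textup{)}]
\item If $f$ and $g$ are moderate, then so is $f\circ g$. If moreover $g$ is slow, then so is $f\circ g$.
\item If $f$ is slow, then $f(t)\prec\ell_n(t)$ for all $n$, and $\log f'(t)=-\log t+O(\ell_2(t))$.
\item If $f$ is slow or $f=\log$, and $v-w\pe1$, then $f(v)-f(w)\prec1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative $(f\circ g)^{(k)}$ is a sum of products $(f^{(j)}\circ g)\,g^{(k_1)}\cdots g^{(k_j)}$, where $k_i\geqslant 1$ and $\sum k_i=k$. At $t$, such a product is
\[ \pe f'(g(t))\,g(t)^{1-j}\,g'(t)^j\,t^{j-k}\pe(f\circ g)'(t)\,t^{1-k}. \]
The rest of (a) is immediate. For (b), use $f=f_{n+1}\circ\ell_{n+1}$ and $f'(t)=f_1'(\log t)/t$. Statement (c) is clear for $\log$. For slow $f=f_1\circ\log$, it follows from (\ref{eq-taylor}), since $f_1'$ has infinitesimal values by (b).
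\end{proof}

\subsection{Divided differences}

Given nodes $t_0,\dots,t_k$, not necessarily distinct, consider the polynomial of degree at most $k$ whose $i$-th derivative agrees with $f^{(i)}$ at each node of multiplicity greater than $i$. Its coefficient of degree $k$ is the \emph{divided difference} $f[t_0,\dots,t_k]$. It is a rational function of the nodes and the prescribed values, and is symmetric in the nodes. It equals $f^{(k)}(t)/k!$ when all nodes equal $t$, and
\begin{equation}\label{eq-dd}
 (t_k-t_0)\,f[t_0,\dots,t_k]=f[t_1,\dots,t_k]-f[t_0,\dots,t_{k-1}].
\end{equation}
These facts are algebraic, and hold for any prescribed values.

\begin{lemma}\label{lem-dd}
Let $f$ be moderate, let $t\in\Mi$, and assume that $t_i-t\pe\delta\prec1$ for $i\leqslant k$. Then $k!\,f[t_0,\dots,t_k]=f^{(k)}(t)+O(f'(t)\delta)$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of finite elements of $M$. Call a sequence $\psi=(\psi^{(i)})_{i\in\N}$ of functions on $S$ \emph{tame} if all its values are finite and
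\[ \psi^{(i)}(s')-\sum_{j<n}\frac{\psi^{(i+j)}(s)}{j!}(s'-s)^j\pe(s'-s)^n\qquad(s,s'\in S,\ i\geqslant0,\ n\geqslant1). \]
We claim that $\psi[s_0,\dots,s_k]\pe1$ for all $s_0,\dots,s_k\in S$, and argue by induction on $k$. The case of equal nodes is clear. Otherwise, order the nodes increasingly, put $d=s_k-s_0$, and let $P$ be the Taylor polynomial of $\psi$ at $s_0$ of degree less than $k$. At the points $z_j=(s_j-s_0)/d$, set
\[ \chi^{(i)}(z)=d^{i-k}(\psi-P)^{(i)}(s_0+dz). \]
These values are finite. The remainder estimate for $\chi$ follows from that for $\psi$ when $i+n\geqslant k$, since $P$ then contributes nothing. It follows for smaller $n$ because the values are finite. So $\chi$ is tame. As $z_k-z_0=1$, the induction hypothesis and (\ref{eq-dd}) show that $\psi[s_0,\dots,s_k]=\chi[z_0,\dots,z_k]$ is finite.

By (\ref{eq-taylor}) we have $f'(t_i)\sim f'(t)$, and the derivatives of $\psi(s)=(f(t+s)-f(t))/f'(t)$ form a tame sequence on $\{0,t_0-t,\dots,t_k-t\}$. Move the nodes $t_i-t$ to $0$ one at a time. By (\ref{eq-dd}) and the claim, each move changes the divided difference of $\psi$ by $O(\delta)$.
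\end{proof}

\section{Jets of slow functions}\label{sec-jets}

\subsection{Recovering iterated logarithms}

Each further derivative of a slow function reveals one more iterated logarithm of its argument. We need this when the derivatives are only known approximately.

\begin{lemma}\label{lem-logs}
Let $f$ be slow, let $t\in\Mi$, and let $c_2^*,\dots,c_m^*\in M$ satisfy
\[ c_k^*=t^{k-1}f^{(k)}(t)/f'(t)+O(t^{-1/2}). \]
Then $\Q(c_2^*,\dots,c_m^*)$ has an element $\asymp\ell_a(t)$ whenever $1\leqslant a<m$.
\end{lemma}

\begin{proof}
Put $\gamma_j=\theta\ell_j/\ell_j=1/(\ell_1\cdots\ell_j)$ and $c_{j,k}=(x^{k-1}f_j^{(k)}/f_j')\circ\ell_j$, so that $c_{j,1}=1$. Define integers $s(k,i)$ by $X(X-1)\cdots(X-k+1)=\sum_is(k,i)X^i$. Differentiating $f_j=f_{j+1}\circ\log$ gives
\begin{equation}\label{eq-stirling}
 c_{j,k}=\sum_{i=1}^ks(k,i)\,\ell_{j+1}^{1-i}\,c_{j+1,i}.
\end{equation}

Call a product $\ell_1^{a_1}\cdots\ell_n^{a_n}$ with integer exponents \emph{small} if it has a non-zero exponent and the first one is negative. Let $B$ be the ring generated by the small products and the $c_{j,k}$, and let $I$ be the ideal generated by the small products. Elements of $B$ have finite values, and those of $I$ have infinitesimal values. We may therefore localise $B$ and $I$ at $1+I$, keeping the same notation. We claim that
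\begin{equation}\label{eq-thetaB}
 \theta B\subseteq\gamma_nI\qquad\text{for all }n .
\end{equation}
If $\mathfrak m$ is a small product whose first non-zero exponent is $a_i$, then $\theta\mathfrak m=\sum_{j\geqslant i}a_j\gamma_j\mathfrak m$, and each $\gamma_j\mathfrak m/\gamma_n$ with $j\geqslant i$ is small. For $j>n$, we have $\theta c_{j,k}\in\gamma_jB\subseteq\gamma_nI$ by (\ref{eq-ck}). By (\ref{eq-stirling}), these elements generate $B$ before localisation. This proves (\ref{eq-thetaB}).

Define $Z_1=-1-c_{0,2}$ and $Z_{k+1}=\theta Z_k/Z_k+Z_1$. Since $c_{j,2}=-1+c_{j+1,2}/\ell_{j+1}$, we have
\[ Z_1=\gamma_1+\dots+\gamma_{k+1}-\gamma_{k+2}\,c_{k+2,2}\qquad\text{for all }k\in\N . \]
Also $\theta\gamma_k/\gamma_k=-(\gamma_1+\dots+\gamma_k)$. By (\ref{eq-thetaB}) and induction, $Z_k$ is well defined and lies in $\gamma_k(1+I)$.

Now put $N_k=Z_kN_1\cdots N_{k-1}$. Then
\[ N_{k+1}=N_1\cdots N_k\Bigl(\frac{\theta N_k}{N_k}-\sum_{j<k}\frac{\theta N_j}{N_j}+N_1\Bigr). \]
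So (\ref{eq-ck}) shows that $N_k=P_k(c_{0,2},\dots,c_{0,k+1})$ for a polynomial $P_k$ over $\Z$. The value $N_k(t)$ is equivalent to a product of integer powers of $\ell_1(t),\dots,\ell_k(t)$, whence $N_k(t)\succ t^{-1/2}$. As the $c_{0,i}(t)$ are finite, we get $P_k(c_2^*,\dots,c_{k+1}^*)\sim N_k(t)$ for $k<m$. Taking quotients yields elements equivalent to $\gamma_1(t),\dots,\gamma_{m-1}(t)$, and then to $\ell_1(t),\dots,\ell_{m-1}(t)$.
\end{proof}

\subsection{Clusters}

Fix $r\in\N$, and write $J(f,v)$ for $J(f,\{v\})$. We often use the following consequence of the chain rule. If $g'(v)\neq0$ and a field contains $J(g,v)$, then it contains $J(f\circ g,v)$ if and only if it contains $J(f,g(v))$.

A \emph{cluster} is a non-empty finite subset of a class of $\equiv_{-1}$. Two clusters are \emph{separated} if their elements are.

\begin{lemma}\label{lem-cluster}
Let $f$ be slow, let $V$ be a cluster, and put $m=(r+1)|V|-1$. In $\dcl J(f,V)$ there are an iterated logarithm $\tau$ of a point of $V$, and a tuple $z$ of length $m$, with the following property. For all $n$ and $a\leqslant n+m$, the field $\Q(z,\tau,\ell_1(\tau),\dots,\ell_n(\tau))$ has an element $\asymp\ell_a(\tau)$.
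\end{lemma}

\begin{proof}
For large $N$ and $\tau\in\ell_N(V)$, the diameter of $\ell_N(V)$ is $O(e^{-\tau})$. We replace $(f,V)$ by $(f_N,\ell_N(V))$, which does not change $\dcl J(f,V)$. We may assume that $m\geqslant1$. List the points of $V$, each $r+1$ times, as $t_0,\dots,t_m$, and put $e_k=k!\,f[t_0,\dots,t_k]$. Set $z_1=-\log e_1$, and $z_k=e_k/e_1$ for $2\leqslant k\leqslant m$. Lemma~\ref{lem-dd} gives
\[ z_1=-\log f'(\tau)+O(e^{-\tau}),\qquad z_k=\frac{f^{(k)}(\tau)}{f'(\tau)}+O(e^{-\tau}). \]

Fix $n$, and write $\tau_a=\ell_a(\tau)$, $t=\tau_{n+1}$ and $g=f_{n+1}$. Since $f'(\tau)=g'(t)/(\tau_0\cdots\tau_n)$, the element
\[ t^*=z_1-\tau_1-\dots-\tau_n \]
equals $t+O(\log t)$. Next we have $f_{a+1}^{(k)}\circ\log=\theta^kf_a$. It follows that $g^{(k)}(t)/g'(t)$ is an affine function of the ratios $f^{(i)}(\tau)/f'(\tau)$ for $2\leqslant i\leqslant k$, with coefficients in $\Z[\tau_0,\dots,\tau_n]$. Substituting the $z_i$ for these ratios gives elements $d_k=g^{(k)}(t)/g'(t)+O(e^{-\tau/2})$. Thus
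\[ (t^*)^{k-1}d_k=t^{k-1}g^{(k)}(t)/g'(t)+O(t^{-1}\log t)\qquad(2\leqslant k\leqslant m). \]
Our field contains $t^*\sim\tau_{n+1}$. By Lemma~\ref{lem-logs} applied to $g$, it also has elements $\asymp\tau_a$ for $n+2\leqslant a\leqslant n+m$.
\end{proof}

\begin{proposition}\label{prop-clusters}
Let $V_1,\dots,V_s$ be pairwise separated clusters, where $s\geqslant1$, and let $g_1,\dots,g_s$ be slow functions. Then
\[ \dim\bigcup_iJ(g_i,V_i)>(r+1)\sum_i|V_i|. \]
\end{proposition}

\begin{proof}
Lemma~\ref{lem-cluster} gives, for each $i$, an element $\tau_i$ and a tuple $z_i$ of length $m_i=(r+1)|V_i|-1$. Let $v$ be the least element of $\bigcup_iV_i$, say $v\in V_1$, and put $\tau_0=g_1(v)$ and $m_0=0$. By Lemma~\ref{lem-basic}(b), the element $\tau_0$ is separated from $\tau_1,\dots,\tau_s$. So $(\tau_0,\dots,\tau_s,z_1,\dots,z_s)$ is independent by Lemma~\ref{lem-indep}. Its length is $1+(r+1)\sum_i|V_i|$.
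\end{proof}

\section{The Ax--Schanuel inequality}\label{sec-AS}

\subsection{Towers and their orbits}

Let $L_0,\dots,L_N$ be moderate functions in $\D$ satisfying (\ref{eq-abel}). We have
\[ L_1=(L_1+k)\circ\ell_k\qquad\text{and}\qquad L_{n+1}=(L_{n+1}+1)\circ L_n , \]
so $L_n$ is slow for $n\geqslant1$. Moreover, if $A=\phi\circ L_N$ with $\phi$ slow, then for each $n\leqslant N$ we have $A=\psi\circ L_n$ with $\psi$ slow.

For $0\leqslant n\leqslant N$, write $v\equiv_nw$ if
\[ L_n^{[a]}(v)-L_n^{[b]}(w)\prec1\qquad\text{for some }a,b\in\N . \]
By Lemma~\ref{lem-basic}(c), this relation persists when a common natural number is added to $a$ and $b$. So $\equiv_n$ is an equivalence relation. For $n=0$ it is the one defined earlier.

\begin{lemma}\label{lem-equiv}
Let $0\leqslant n\leqslant N$ and $v,w\in\Mi$.
\begin{enumerate}[a\textup{)}]
\item If $v\equiv_{n-1}w$, then $L_n(v)\equiv_{-1}L_n(w)$ and $v\equiv_nw$.
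\item For $a\geqslant1$, we have $v\not\equiv_{n-1}L_n^{[a]}(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear for $n=0$. For $n\geqslant1$, the relation $v\equiv_{n-1}w$ implies $L_n(v)-L_n(w)\pe1$, by (\ref{eq-abel}) and Lemma~\ref{lem-basic}(c). Applying $\log$ or $L_n$ gives (a). As $L_n^{[a+1]}(v)\prec L_n(v)$, we also get (b).
\end{proof}

\subsection{Reduction to separated clusters}

\begin{theorem}\label{th-AS}
Let $p\geqslant1$, $q\geqslant0$ and $N=p+q-1$, and let $A=\phi\circ L_N$ with $\phi$ slow. Let $V,V_1,\dots,V_q\subseteq\Mi$ be finite sets whose union $S$ is non-empty and meets at most $p$ classes of $\equiv_{q-1}$. Assume that $L_j(v)-L_j(w)\notin\Z$ for distinct $v,w\in V_j$. Then the set
\[ X=J(A,V)\cup\bigcup_{j=1}^qJ(L_j,V_j) \]
satisfies $\dim X>(r+1)(|V|+\sum_j|V_j|)$.
\end{theorem}

\begin{proof}
The relations $\equiv_{q-1},\dots,\equiv_N$ induce $p+1$ partitions of $S$, each at least as coarse as the previous one. The first has at most $p$ classes. So there is an $n$ with $q\leqslant n\leqslant N$ such that
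\begin{equation}\label{eq-gap}
 \equiv_{n-1}\ \text{ and }\ \equiv_n\ \text{ agree on }S .
\end{equation}
Write $A=\psi\circ L_n$ with $\psi$ slow, and put $U=L_n(V)$. Set $V_j=\varnothing$ for $j=0$ and for $j>q$.

\smallskip
\emph{Step 1: moving the points.} Start with $W_n=V\cup V_n$, and proceed downwards for $j=n,\dots,1$. Given the finite set $W_j$, choose numbers $a_j(w)\in\N$ for $w\in W_j$ such that the points $\pi_j(w)=L_{j-1}^{[a_j(w)]}(w)$ satisfy:
\begin{enumerate}[(i)]
\item if $w\equiv_{j-1}w'$, then $\pi_j(w)-\pi_j(w')\prec1$;
\item no $\pi_j(w)$ is $\equiv_{j-2}$-equivalent to a point of $V_1\cup\dots\cup V_{j-1}$.
\end{enumerate}
Condition (i) can be met by the definition of $\equiv_{j-1}$. It is preserved when a common number is added to all the $a_j(w)$. By Lemma~\ref{lem-equiv}(b), condition (ii) holds once that number is large. Now set
\[ U_j=\pi_j(W_j),\qquad W_{j-1}=V_{j-1}\cup\{L_{j-1}^{[i]}(w):w\in W_j,\ 0\leqslant i<a_j(w)\}. \]
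We have
\begin{equation}\label{eq-transport}
 L_j=L_j\circ L_{j-1}^{[a]}+a\qquad(a\in\N),
\end{equation}
so the hypothesis on $V_j$ makes $\pi_j$ injective on $V_j$.

\smallskip
\emph{Step 2: the sets $U,U_1,\dots,U_n$ split into pairwise separated clusters.} If $\pi_j(w)\equiv_0\pi_j(w')$, then $w\equiv_{j-1}w'$. So by (i), the classes of $\equiv_0$ in $U_j$ are clusters. If $v,w\in V$ and $L_n(v)\equiv_0L_n(w)$, then $v\equiv_nw$. By (\ref{eq-gap}) and Lemma~\ref{lem-equiv}(a), we get $L_n(v)\equiv_{-1}L_n(w)$. So the classes of $\equiv_0$ in $U$ are clusters too.

Let $1\leqslant i<j\leqslant n$, and suppose that $\pi_j(w)$ is $\equiv_0$-equivalent to a point of $U_i$. By construction, each point of $U_i$ is $\equiv_{j-2}$-equivalent to a point of $W_{j-1}\cup V_1\cup\dots\cup V_{j-2}$. In view of (ii), we must have $\pi_j(w)\equiv_{j-2}L_{j-1}^{[b]}(w')$ for some $w'\in W_j$ and $b<a_j(w')$. Then $w\equiv_{j-1}w'$, so (i) gives $\pi_j(w')\equiv_{j-2}L_{j-1}^{[b]}(w')$. This contradicts Lemma~\ref{lem-equiv}(b).

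Finally, suppose that $v\in V$ and that $L_n(v)$ is $\equiv_0$-equivalent to a point of some $U_j$. Each point of $U_j$ is $\equiv_{n-1}$-equivalent to a point of $S$, so $L_n(v)\equiv_{n-1}w$ for some $w\in S$. Then $v\equiv_nw$, and (\ref{eq-gap}) gives $v\equiv_{n-1}w\equiv_{n-1}L_n(v)$. This again contradicts Lemma~\ref{lem-equiv}(b).

Thus Proposition~\ref{prop-clusters} applies to $Y=J(\psi,U)\cup\bigcup_{j=1}^nJ(L_j,U_j)$, and gives
\begin{equation}\label{eq-lower}
 \dim Y>(r+1)\Bigl(|V|+\sum_j|U_j|\Bigr).
\end{equation}

\smallskip
\emph{Step 3: counting the auxiliary values.} Let $K$ be the definable closure of $X$ together with the values $L_j^{(k)}(u)$ for $1\leqslant j\leqslant n$, $u\in U_j\setminus\pi_j(V_j)$ and $0\leqslant k\leqslant r$. Then
\begin{equation}\label{eq-upper}
 \dim K\leqslant\dim X+(r+1)\sum_j\bigl(|U_j|-|V_j|\bigr).
\end{equation}
We show by induction on $j\leqslant n$ that $J(L_j,w)\subseteq K$ for all $w\in W_j\cap K$. This is clear for $j=0$. Let $j\geqslant1$ and $w\in W_j\cap K$. Applying the induction hypothesis along the orbit from $w$ to $\pi_j(w)$ gives $J(L_{j-1}^{[a_j(w)]},w)\subseteq K$. By (\ref{eq-transport}), we deduce that
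\[ J(L_j,w)\subseteq K\iff J(L_j,\pi_j(w))\subseteq K . \]
The left-hand side holds for $w\in V_j$. So $K$ contains $L_j^{(k)}(u)$ for \emph{all} $u\in U_j$ and $k\leqslant r$. The right-hand side therefore holds for all $w\in W_j\cap K$, which completes the induction.

Since $W_n\subseteq K$, a downward induction now shows that $K$ contains all the sets $W_j$, $U_j$ and $J(L_j,U_j)$. It also contains $J(L_n,V)$ and $J(A,V)$, hence $J(\psi,U)$. So $Y\subseteq K$, and we conclude by comparing (\ref{eq-lower}) and (\ref{eq-upper}).
\end{proof}

\section{Towers adapted to a germ}\label{sec-adapted}

In this section we work with real germs. A germ in $\G$ is moderate or slow exactly when the function it induces in a non-principal ultrapower over $\N$ is, so Lemma~\ref{lem-basic} applies to germs.

\subsection{Towers of germs}

We use the following principle. Let $g\in\G$ with $g\leqslant\log$, and let $F$ be a continuous germ. Then
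\begin{equation}\label{eq-min}
 F\geqslant F\circ g\quad\Longrightarrow\quad F\text{ is bounded below},
\end{equation}
because iterating $g$ brings each large real number into a fixed compact interval.

Infinite towers of $C^\infty$ germs exist: one chooses $L_{n+1}$ on a fundamental interval of $L_n$, with matching derivatives at the endpoints, and extends it by (\ref{eq-abel}).

\begin{lemma}\label{lem-towers}
The members of a tower are moderate, and $L_n$ is slow for $n\geqslant1$. If $(L_n)$ and $(\Lambda_n)$ are towers, then $\Lambda_n=O(L_n)$ whenever both are defined.
\end{lemma}

\begin{proof}
Suppose that $g=L_n$ is slow or equal to $\log$, and put $L=L_{n+1}$, $\kappa=xg'/g$ and $\mu=xL''/L'$. Then $\kappa\to0$, and all the germs $\theta^k\kappa$ and $\theta^k(xg''/g')$ are bounded. Differentiating (\ref{eq-abel}) gives
\[ xL'=\kappa\cdot\bigl((xL')\circ g\bigr),\qquad \mu=\kappa\cdot(\mu\circ g)+xg''/g'. \]
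A continuous germ $F$ with $|F|\leqslant\frac12|F\circ g|+C$ is bounded, by (\ref{eq-min}) applied to $-\max(|F|,2C)$. So $xL'$ and $\mu$ are bounded. If $\theta^i\mu$ is bounded for all $i<k$, then $\theta^k\mu=\kappa^{k+1}\cdot((\theta^k\mu)\circ g)+O(1)$, so $\theta^k\mu$ is bounded. By (\ref{eq-ck}), the germ $L$ is moderate. It is then slow, as in Section~\ref{sec-AS}.

Suppose that $\Lambda_n=O(L_n)$. Then $L_n\geqslant\log\Lambda_n\geqslant\Lambda_n\circ\Lambda_n$, so $\Lambda_{n+1}\circ L_n\geqslant\Lambda_{n+1}-2$. By (\ref{eq-min}), the germ $2L_{n+1}-\Lambda_{n+1}$ is bounded below.
\end{proof}

\subsection{Germs close to the identity}

A germ is \emph{hardian} if it lies in a Hardy field. Each Hardy field extends to one which contains $\R(x)$ and is closed under $\exp$, $\log$ and integration \cite{Ros83a}. If $f$ and $h\in\G$ lie in a Hardy field $H$, then $f\circ h\inv$ lies in the Hardy field $H\circ h\inv$.

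For $a\in\R$, let $S^a$ be the space of germs $f$ with $f^{(k)}=O(x^{a-k})$ for all $k$, and put $S^{-\infty}=\bigcap_aS^a$. The following rules are consequences of the product and chain rules.
\begin{itemize}
\item $S^aS^b\subseteq S^{a+b}$.
\item If $f\in S^a$ and $g$ is moderate, then $(f\circ g)^{(k)}=O(g^ax^{-k})$.
\item If $f\in S^a$ with $a<0$, then $e^f-1$ and $\log(1+f)$ lie in $S^a$.
\item For $-\infty\leqslant a<1$, the set $x+S^a$ is a group of moderate germs.
\end{itemize}

\begin{lemma}\label{lem-hardian}
A hardian germ $f=O(x^a)$ lies in $S^a$. If it lies in $\G$, then it is moderate. If moreover $f\leqslant\ell_k$ for all $k$, then it is slow.
\end{lemma}

\begin{proof}
If $g$ is hardian and $g=O(\log x)$, then $\theta g$ is bounded, by l'H\^opital's rule. Taking $g=x^{-a}f$ gives $f'=O(x^{a-1})$, and the first statement follows. Let $f\in\G$. Then $f'\geqslant x^{-2}$, so we may take $g=\log f$ and $g=\log f'$. Thus $xf'/f$ and $c_2=xf''/f'$ are bounded, and so are all the $c_k$ by (\ref{eq-ck}). For the last statement, apply this to each $f\circ\exp_k$.
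\end{proof}

Let $\Nn$ be the set of $\alpha\in\G$ such that $\ell_k\circ\alpha\circ\exp_k\in x+S^{-\infty}$ for some $k$. For such $\alpha$ and $k$ we have $\ell_k\circ\alpha-\ell_k\to0$, so $(\log x)^2\leqslant\alpha\leqslant\exp$.

\begin{lemma}\label{lem-N}\leavevmode
\begin{enumerate}[a\textup{)}]
\item The set $\Nn$ is a group. It contains $x+S^a$ for $a<1$, and all hardian germs of the form $x^{1+o(1)}$.
\item If $f$ is slow and $\alpha\in\Nn$, then $f\circ\alpha$ is slow and $f\circ\alpha\circ f\inv\in x+S^{-\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be moderate and $\varepsilon\in S^{-\infty}$. All derivatives of $g'$ and $1/g'$ are polynomially bounded. So the germ
\[ g\circ(x+\varepsilon)-g=\varepsilon\int_0^1g'(x+s\varepsilon)\,ds \]
lies in $S^{-\infty}$, and the operator $\frac1{g'}\frac{d}{dx}$ preserves $S^{-\infty}$. As $g$ is polynomially bounded, we get $g\circ(x+\varepsilon)\circ g\inv\in x+S^{-\infty}$.

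Taking $g=\log$ shows that the condition defining $\Nn$ holds for all large $k$. So $\Nn$ is a group. Taking $g=f\circ\exp_k$ gives the second part of (b). The germ $f\circ\alpha\circ\exp_k=(f\circ\exp_k)\circ(\ell_k\circ\alpha\circ\exp_k)$ is moderate for all large $k$, hence for all $k$. This gives the first part.

If $\alpha=x(1+\varepsilon)$ with $\varepsilon\in S^{a-1}$ and $a<1$, then all derivatives of $\log(1+\varepsilon\circ\exp)$ are $O(e^{(a-1)x})$, so $\alpha\in\Nn$. If $\alpha=x^{1+o(1)}$ is hardian, then $\ell_3\circ\alpha\circ\exp_3-x$ is hardian and $o(e^{-x})$. It lies in $S^{-\infty}$ by Lemma~\ref{lem-hardian}.
\end{proof}

The next lemma adapts Szekeres' construction of Abel functions \cite{Sze}.

\begin{lemma}\label{lem-szekeres}
Let $\eta=x^{o(1)}$ be a positive hardian germ, and let $G\in x-\eta+S^{-\infty}$. Then there is an $\alpha\in\Nn$ with $\alpha\circ G=\alpha-1$.
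\end{lemma}

\begin{proof}
Let $\alpha_0$ be an antiderivative of $1/\eta$. It is hardian of the form $x^{1+o(1)}$, so it lies in $\Nn$. With $\tilde\eta=x-G$, we have
\[ \alpha_0-\alpha_0\circ G=\frac{\tilde\eta}{\eta}\int_0^1\exp\Bigl(\tilde\eta\int_0^s\eta^\dagger(x-u\tilde\eta)\,du\Bigr)ds . \]
By Lemma~\ref{lem-hardian}, we have $\tilde\eta\in S^{1/4}$, $\eta^\dagger\in S^{-3/4}$ and $\tilde\eta/\eta\in1+S^{-\infty}$. So the right-hand side lies in $1+S^{-1/2}$. The germ $\alpha_0\inv$ is moderate and at least $x^{1/2}$. Hence $\alpha_0\circ G\circ\alpha_0\inv\in x-1+S^{-1/4}$, and its inverse $P$ lies in $x+1+S^{-1/4}$.

Put $b=\log P'\in S^{-5/4}$. On a half-line we have $P^{[j]}\geqslant x+j/2$ for all $j$. So
\[ \sigma=\sum_{j\geqslant0}b\circ P^{[j]} \]
is a continuous germ with $\sigma=O(x^{-1/4})$ and $\sigma=b+\sigma\circ P$. Let $\beta$ be an antiderivative of $e^\sigma$. Then $\beta\circ P-\beta$ has derivative $0$ and limit $1$, so $\beta\circ P=\beta+1$. Hence the derivation $D=e^{-\sigma}\frac d{dx}$ with respect to $\beta$ commutes with composition by $P$.

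Let $k\geqslant1$, and suppose that $\sigma$ is eventually $C^{k-1}$, with $\sigma^{(i)}=O(x^{-1/4-i})$ for $i<k$. For $i\leqslant k$, the germ $D^ib$ is then continuous and $O(x^{-5/4-i})$. So the series can be differentiated $k$ times with respect to $\beta$, and
\[ D^k\sigma=\sum_{j\geqslant0}(D^kb)\circ P^{[j]}=O(x^{-1/4-k}). \]
As $\beta$ is eventually $C^k$, so is $\sigma$. The difference $\sigma^{(k)}-e^{k\sigma}D^k\sigma$ is a linear combination of products of derivatives of $\sigma$, of positive orders below $k$ and of total order $k$. So $\sigma^{(k)}=O(x^{-1/4-k})$. By induction $\sigma\in S^{-1/4}$, whence $\beta\in x+S^{3/4}\subseteq\Nn$. Take $\alpha=\beta\circ\alpha_0$.
\end{proof}

\subsection{Construction of the tower}

If $A$ grows much more slowly than an Abel function of $h$, then $1/(A-A\circ h)$ approximates that Abel function. This lets us build an approximate tower inside a Hardy field, which Lemma~\ref{lem-szekeres} makes exact. We fix an infinite tower $(\Lambda_n)$ in order to measure growth.

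\begin{proposition}\label{prop-adapted}
Let $H\supseteq\R(x)$ be a Hardy field which is closed under composition and contains a tower $L_0,\dots,L_q$. Let $A\in H\cap\G$ and $N\geqslant q$. Assume that there is no $k$ with $A\geqslant\ell_k\circ\Lambda_N$. Then the given tower extends to a tower $L_0,\dots,L_N$ such that $A\circ E_N$ is slow. If the assumption holds for all $N$, then one infinite tower works for all $N$.
\end{proposition}

\begin{proof}
For $q\leqslant n\leqslant N$, we construct $L_n$ in the form $\alpha\circ h$, with $\alpha\in\Nn$ and $h\in H\cap\G$. For $n=q$, take $\alpha=x$. Suppose that $L_n=\alpha\circ h$ has been constructed. The bounds $(\log x)^2\leqslant\alpha\inv\leqslant\exp$ and Lemma~\ref{lem-towers} give
\begin{equation}\label{eq-h}
 \log\Lambda_n\leqslant h\leqslant\log ,
\end{equation}
where for $n=0$ we simply have $h=\log$.

Assume first that $n<N$, and consider the positive germ
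\[ \hat h=\frac1{A-A\circ h}\in H . \]
Suppose that $\hat h\leqslant\exp_k\circ A$ for some $k$. For large real $a$, the mean value theorem gives $\exp_{k+1}(a)-\exp_{k+1}(a-1/\exp_ka)\geqslant1$. So $B=\exp_{k+1}\circ A$ satisfies $B-B\circ h\geqslant1$. By (\ref{eq-h}) we have $h\geqslant\Lambda_n\circ\Lambda_n$, so $\Lambda_{n+1}\circ h\geqslant\Lambda_{n+1}-2$. By (\ref{eq-min}), the germ $2B-\Lambda_{n+1}$ is bounded below. Then $A\geqslant\ell_{k+2}\circ\Lambda_{n+1}\geqslant\ell_{k+2}\circ\Lambda_N$, contrary to our assumption.

As $\hat h$ and $\exp_k\circ A$ lie in a common Hardy field, we conclude that $\hat h>\exp_k\circ A$ for all $k$. So $\hat h\in\G$, and the hardian germ $\phi=A\circ\hat h\inv$ is slow. Its derivative is decreasing, and of the form $x^{-1+o(1)}$ by Lemma~\ref{lem-basic}(b). The germ $G_0=\hat h\circ h\circ\hat h\inv$ is hardian, and $\phi-\phi\circ G_0=1/x$. Putting $\eta=x-G_0$, we obtain
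\[ \phi'\,\eta\leqslant1/x\leqslant(\phi'\circ G_0)\,\eta . \]
The first inequality gives $\eta\leqslant x^{o(1)}$, so $G_0\sim x$. The second then gives $\eta=x^{o(1)}$.

In particular $\hat h\circ\log\geqslant\hat h\circ h\geqslant\hat h/2$. By (\ref{eq-min}), the germ $\Lambda_1-\log\hat h$ is bounded below. So $\hat h$ is slow, by Lemma~\ref{lem-hardian}. By Lemma~\ref{lem-N}(b), we have
\[ G=\hat h\circ L_n\circ\hat h\inv=(\hat h\circ\alpha\circ\hat h\inv)\circ G_0\in x-\eta+S^{-\infty}. \]
Lemma~\ref{lem-szekeres} provides an $\hat\alpha\in\Nn$ with $\hat\alpha\circ G=\hat\alpha-1$. Then $L_{n+1}=\hat\alpha\circ\hat h$ satisfies (\ref{eq-abel}).

Assume finally that $n=N$. By (\ref{eq-h}) and our assumption, the hardian germ $A\circ h\inv$ lies below every $\ell_k$, so it is slow. By Lemma~\ref{lem-N}(b), so is $A\circ E_N=A\circ h\inv\circ\alpha\inv$. The construction of $L_{n+1}$ does not depend on $N$, which proves the last statement.
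\end{proof}

\section{Functional equations}\label{sec-eq}

For germs, Theorem~\ref{main-AS} follows from Theorem~\ref{th-AS}, Example~\ref{ex-ultra} and Lemma~\ref{lem-towers}. We now translate it into a statement about terms.

\subsection{Stability of signs}

Let $\Phi$ be a term of type $(p,q)$, and let $r\geqslant1$ bound its orders of derivation. We represent the germs under consideration by $C^r$ functions with positive derivative on a common open half-line. We give such functions the topology of $C^r$ convergence on compact sets. The values $\tilde A^{(k)}(u)$ for $k\leqslant r$, and $\tilde A\inv(u)$, depend continuously on $(u,\tilde A)$ on their open domains.

\begin{proposition}\label{prop-stable}
Let $N=p+q-1$, and let $L_0,\dots,L_N$ be a tower. Let $A_0,A_1\in\G$ be such that $A_0\circ E_N$ and $A_1\circ E_N$ are slow, and put $A_\lambda=(1-\lambda)A_0+\lambda A_1$. Assume that $\Phi$ is defined at $A_0$. Then there is a $t_0\in\R$ such that, for all $t\geqslant t_0$ and $\lambda\in[0,1]$, the number $\Phi_{\tilde A}(\tilde t)$ is defined and has constant sign (possibly zero) for $(\tilde t,\tilde A)$ near $(t,A_\lambda)$.
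\end{proposition}

\begin{proof}
We argue by induction on the nesting depth of the symbols $f^{(k)}$ and $f\inv$. Let $\Theta$ be the argument of such a symbol in $\Phi$. For each $c\in\R$, the induction hypothesis and connectedness show that $\Theta_{A_\lambda}(t)-c$ has constant sign for large $t$ and $\lambda\in[0,1]$. Hence
\begin{equation}\label{eq-unif}
 \Theta_{A_\lambda}(t)\to+\infty\quad\text{uniformly in }\lambda .
\end{equation}

Suppose that the conclusion fails at points $(t_i,\lambda_i)$ with $t_i\to+\infty$. Fix a non-principal ultrafilter on $\N$, and let $M$ be the corresponding ultrapower. Let $t\in\Mi$ and $A$ be induced by the sequences $(t_i)$ and $(A_{\lambda_i})$. By Example~\ref{ex-ultra}, we have $A=\phi\circ L_N$ with $\phi$ slow. Terms are evaluated in $M$ at $(t,A)$. By (\ref{eq-unif}), the values of the nodes of $\Phi$ form a set $S_0\subseteq\Mi$, with at most $p$ elements. Say that a property of $(\tilde t,\tilde A)$ holds \emph{stably} if, for almost all $i$, it holds on a neighbourhood of $(t_i,A_{\lambda_i})$.

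A \emph{run} builds a tuple $z$ in finitely many steps, starting from $(t)$. Each step selects a function $f\in\{L_1,\dots,L_q,A\}$, and a definable function of the current tuple with value $u\in\Mi$. It then does one of two things:
\begin{itemize}
\item it sets $v=u$, and appends $f(v),f'(v),\dots,f^{(r)}(v)$;
\item it sets $v=f\inv(u)$, and appends $v,f'(v),\dots,f^{(r)}(v)$.
\end{itemize}
The run is \emph{admissible} if its pairs $(f,v)$ are distinct, the values $L_j(v)$ for its pairs $(L_j,v)$ are distinct modulo $\Z$ for each $j$, and each $v$ is $\equiv_{q-1}$-equivalent to a point of $S_0$.

An admissible run with $s$ steps produces a tuple $z$ of length $1+(r+1)s$. By Theorem~\ref{th-AS}, this tuple is independent. Performing the same steps with $(\tilde t,\tilde A)$ produces a real tuple $\tilde z$. Definable functions are continuous near independent tuples, so $\tilde z$ is stably defined and continuous. As $z$ lies in the interior of each definable set containing it, we conclude:
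\begin{equation}\label{eq-persist}
 \text{each definable property of $z$ holds stably for $\tilde z$.}
\end{equation}
Say that a term $\Theta$ is \emph{captured} by the run if there is a definable $F$ such that $\Theta_{\tilde A}(\tilde t)=F(\tilde z)$ holds stably. Each point $v$ of the run and each entry of $z$ is the value of a captured term.

\smallskip
\emph{Claim.} Let $\Theta$ be a term with positive infinite value, captured by an admissible run. Let $f\in\{L_0,\dots,L_q,A\}$, and let $\Theta^*$ be $\Theta$ or $f\inv(\Theta)$. Assume that the value $v$ of $\Theta^*$ is $\equiv_{q-1}$-equivalent to a point of $S_0$. Then some admissible extension of the run captures $\Theta^*$ and all $f^{(k)}(\Theta^*)$ with $k\leqslant r$.

\smallskip
This is clear for $f=L_0$, and whenever appending the step $(f,v)$ keeps the run admissible. If $f=A$ and it does not, then $(A,v)$ is already a pair of the run. By (\ref{eq-persist}), the equality of $\Theta$ with the corresponding quantity $v$ or $A(v)$ of the run holds stably, and we are done.

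For $f=L_j$ with $j\geqslant1$, we use induction on $j$. If the step cannot be appended, then the run has a pair $(L_j,w)$ with $L_j(v)=L_j(w)-a$ for some $a\in\Z$. Thus $v=L_{j-1}^{[a]}(w)$. The points on the orbit from $w$ to $v$ are $\equiv_{j-1}$-equivalent to $w$. By the induction hypothesis, an admissible extension captures these points and the derivatives of $L_{j-1}^{[a]}$ at $w$ up to order $r$. By (\ref{eq-persist}), the equality $\Theta=L_{j-1}^{[a]}(w)$, respectively $\Theta=L_j(w)-a$, holds stably. In both cases $\Theta^*=L_{j-1}^{[a]}(w)$ holds stably. Differentiating $L_j\circ L_{j-1}^{[a]}=L_j-a$ expresses each $L_j^{(k)}(\Theta^*)$ in terms of captured quantities. This proves the claim.

By induction on subterms, some admissible run captures $\Phi$. By (\ref{eq-persist}), the sign of $\Phi_{\tilde A}(\tilde t)$ is stably constant. This contradicts the choice of the $(t_i,\lambda_i)$.
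\end{proof}

\subsection{Growth and non-oscillation}

\begin{proof}[Proof of Theorem~\ref{main-growth}]
Put $A=y\inv$ and $N=p+q-1$. Suppose that $y\leqslant\Lambda_N\inv\circ\exp_k$ holds for no $k$. Then $A\geqslant\ell_k\circ\Lambda_N$ holds for no $k$. By Proposition~\ref{prop-adapted}, we can extend $L_0,\dots,L_q$ to a tower for which $A\circ E_N$ is slow. Proposition~\ref{prop-stable} with $A_0=A_1=A$ then shows that the solution $y$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-sign}]
Part (a) follows from Proposition~\ref{prop-stable}, from (\ref{eq-unif}), and from the connectedness of $[t_0,+\infty)\times[0,1]$.

For (b), let $\mathcal H$ be the ring of values of the defined terms in which $A$ does not occur. Part (a) applies to these terms, since $L_{p+q}\in\mathcal A$. So each non-zero element of $\mathcal H$ is eventually non-zero, and $\mathcal H$ is a field. It is closed under composition, by substitution of terms.

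We show by induction on terms that each element of $\mathcal H$ is eventually $C^1$, with derivative in $\mathcal H$. For $f^{(k)}(\Theta)$ and $f\inv(\Theta)$, this is the chain rule. Consider $F(\Theta_1,\dots,\Theta_m)$ with $F$ definable. Partition $\R^m$ into finitely many cells, on each of which $F$ agrees with a definable $C^1$ function on an open set. By (a) applied to the indicator functions of the cells, the tuple $(\Theta_1,\dots,\Theta_m)$ eventually stays in one cell. We conclude by the chain rule again.
\end{proof}

We also obtain a description of the germs that lie beyond the reach of all equations.

\begin{corollary}
Let $A\in\G$ be such that $A\inv$ is not bounded by a primitive recursive function. Then $A$ lies in a Hardy field which contains $\R(x,\log x)$ and is closed under composition if and only if there is an infinite tower for which every $A\circ E_n$ is moderate.
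\end{corollary}

\begin{proof}
Proposition~\ref{prop-adapted} gives the direct implication. Conversely, each germ $A\circ E_n=(A\circ E_{n+1})\circ(L_{n+1}+1)$ is slow. So the proof of Theorem~\ref{main-sign}(b) applies to the values of all terms defined at $A$.
\end{proof}

\begin{remark}\label{rem-sharp}
By Theorem~\ref{main-sign}(b), the following examples satisfy the hypotheses of Theorem~\ref{main-growth}. The germ $y=E_q$ solves $A(x)=L_q(x)$, of type $(1,q)$. The germ $y=E_{q+1}$ solves $A(L_q(x))=A(x)-1$, of type $(2,q)$. Both solutions are non-trivial, so the index $p+q-1$ is optimal for $p\leqslant2$.

Next, define words in $A$, $A\inv$ and translations by $\Psi_0=A$ and $\Psi_{i+1}=\Psi_i\inv\circ(\Psi_i-1)$. For $A=L_n$ and $i\leqslant n$ we have $\Psi_i=L_{n-i}$. So $E_n$ solves the equation $\Psi_n(x)=\log x$, of type $(2^n,0)$. The computation of $\Psi_n(t)$ starts with $A(t)$, and then applies strictly increasing functions which only involve the graph of $A$ at abscissae smaller than $t$. Changing $A$ slightly near $t$ therefore changes the result, so the solution is non-trivial. Thus no single primitive recursive function bounds all non-trivial solutions with $q=0$.
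\end{remark}

\subsection{Application to hyperseries}\label{sub-hyper}

We use the following properties of the field $\Lt$ of finitely nested hyperseries, for which we refer to \cite[Section~2 and Theorems~1 and~3]{Bag}. It is a field of well-based series over $\R$ with a total exponential, and an H-field with $x'=1$. It has an associative composition law satisfying the chain rule. Each map $g\mapsto g(t)=g\circ t$ is a strongly linear embedding of ordered fields which commutes with $\log$, and $\Lt^{>\R}$ is an ordered group under composition. The hyperlogarithms $L_n=\ell_{\omega^n}$ satisfy (\ref{eq-abel}) \cite{DHK}. By the axiomatisation in \cite{DMM}, the field $\Lt$ is an elementary extension of $\Rae$.

Moreover, Taylor's formula holds in $\Lt$ in the range found in \cite{BM} for transseries \cite[Definition~2.22 and Remark~2.23]{Bag}. That is, if $\delta\prec t$ and $\mathfrak m^\dagger(t)\delta\prec1$ for all monomials $\mathfrak m$ in the support of $g$, then
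\begin{equation}\label{eq-TE}
 g(t+\delta)=\sum_{i\in\N}\frac{g^{(i)}(t)}{i!}\,\delta^i ,
\end{equation}
and $\mathfrak m(t+\delta)\sim\mathfrak m(t)$ for each such $\mathfrak m$.

\begin{lemma}
The field $\Lt$, acting on $\Lt^{>\R}$ by composition, is a calculus. A positive infinite series is moderate if it is bounded by a power of $x$, and slow if it is below every $\ell_k$.
\end{lemma}

\begin{proof}
The estimates defining moderate functions hold at all $t$ once they hold at $x$. So the second statement follows as in Lemma~\ref{lem-hardian}, since l'H\^opital's rule holds in H-fields.

It remains to prove (\ref{eq-taylor}). Let $f$ be moderate, and let $0\neq\delta\prec1$. Write $f^{(k)}=g_0+g_1$, where $g_0$ collects the terms whose monomials satisfy $\mathfrak m^\dagger(t)\delta\prec1$.

Suppose that $g_1\neq0$, and put $\mu=g_1^\dagger$. Then $\mu(t)\delta\succcurlyeq1$, so $\mu\succ1$ and $\log|g_1|\succ x$. Since $g_1$ is bounded by a power of $x$, it is smaller than all powers of $x$, and so are its derivatives. We have $\mu^\dagger\prec\mu$, because $(1/\mu)'\prec1$. By induction,
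\[ g_1\mu^i\sim g_1^{(i)}\prec f'\qquad\text{for all }i . \]
For $i<n$, this gives $g_1^{(i)}(t)\delta^i\pe g_1(t)(\mu(t)\delta)^n\pe f'(t)\delta^n$.

We also have $\mu(t+\delta)\delta\succcurlyeq1$. Otherwise, Taylor's formula at $t+\delta$ would apply to the dominant monomial of $\mu$, and would give $\mu(t)\sim\mu(t+\delta)$. Likewise, Taylor's formula for the dominant monomial of $f'$ gives $f'(t+\delta)\sim f'(t)$. Hence
\[ g_1(t+\delta)\pe g_1(t+\delta)\,(\mu(t+\delta)\delta)^n\pe f'(t)\delta^n . \]
So the contribution of $g_1$ to the left-hand side of (\ref{eq-taylor}) is $O(f'(t)\delta^n)$.

Finally, $g_0^{(i)}=f^{(k+i)}-g_1^{(i)}\pe f'$ for $i\geqslant n$. By (\ref{eq-TE}), the contribution of $g_0$ satisfies the same bound.
\end{proof}

Theorem~\ref{th-AS} now applies to $\Lt$, which completes the proof of Theorem~\ref{main-AS}. We state its consequence for iterated substitutions.

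\begin{corollary}\label{cor-hyper}
Let $y\in\Lt$ satisfy $y>E_{p-1}\circ\exp_k$ for all $k$. Let $u_1,\dots,u_p\in\Lt^{>\R}$ be distinct, and assume that each $u_i$ is definable from $x$ and the series $y^{(k)}\circ u_j$ with $j<i$ and $k\leqslant r$. Then $x$ and the series $y^{(k)}\circ u_i$, for $i\leqslant p$ and $k\leqslant r$, are independent.
\end{corollary}

\begin{proof}
The series $y\inv\circ E_{p-1}$ is slow. Apply Theorem~\ref{th-AS} with $q=0$, $A=y\inv$ and $V=\{y\circ u_i:i\leqslant p\}$. The set $J(A,V)$ has dimension greater than $(r+1)p$, and it is definable from the given $(r+1)p+1$ series.
\end{proof}

The hypothesis on $y$ holds for all $p$ as soon as $y$ exceeds every $E_n$. In particular, it holds for the inverse of each hyperlogarithm $\ell_{\omega^\nu}$ with $\nu\geqslant\omega$.

\end{document}
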